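\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\bh}{\mathbf h}
\newcommand{\bv}{\mathbf v}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Sharp Fluctuation Averaging for Resolvents of Random Band Matrices}
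\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate weighted averages of arbitrary monomials in the resolvent entries of a Hermitian random matrix with a doubly stochastic variance profile, assuming only an entrywise bound on the resolvent. The averaging theorem of Erd\H os, Knowles and Yau gains at most two orders from each summation index. We find the optimal gain of an index, which can be an arbitrarily high order. We also prove a bound in terms of decompositions of the graph of the monomial into paths and cycles. For plain averages and real, symmetrically distributed entries, this bound is attained by the GOE for every monomial and on every mesoscopic scale. The main new ingredient is an operator norm bound for blocks of the resolvent, which we deduce from the entrywise bound using Kato's inequality for dissipative operators.
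\end{abstract}

\section{Introduction}

Let $H=(h_{ij})$ be an $N\times N$ Hermitian matrix whose upper triangular entries are independent and centred. Suppose that the variances $s_{ij}$ are at most $M^{-1}$ and add up to one in each row. A local semicircle law for $G=(H-z)^{-1}$, $z=E+\ii\eta$, is a high-probability bound
\begin{equation}\label{intro-law}
\max_{a,b}|G_{ab}-m\delta_{ab}|\;\lesssim\;\Psi ,
\end{equation}
where $m$ is the Stieltjes transform of the semicircle law. In the bulk of a band matrix one may take $\Psi=(M\eta)^{-1/2}$ \cite{EKYY}, and smaller values are now known in many cases \cite{YauYin,DYYY,ER}.

By \eqref{intro-law}, a product of $k$ off-diagonal entries of $G$ is at most $\Psi^k$. Its average over some of the indices is often much smaller. This effect was found in \cite{EYY}, and Erd\H os, Knowles and Yau \cite{EKY} quantified it for arbitrary monomials. To describe their result and ours, we assume in this introduction that $E$ is in the bulk of a band matrix and that $\Psi\ge M^{-1/6}$. The theorems below need neither assumption.

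The \emph{charge} $q$ of a summation index $a$ is the absolute difference between the numbers of its occurrences in entries of $G$ and of $G^*$. Let $Q_a$ subtract the partial expectation in the $a$-th row. Theorem 4.8 of \cite{EKY} gains a factor $\Psi$ from a plain average over $a$ if $q\neq0$, and nothing if $q=0$. In the presence of $Q_a$ it gains $\Psi$ if $q=2$ and $\Psi^2$ otherwise. Our first result replaces these gains with
\begin{equation}\label{intro-rule}
M^{-1/2}+\Psi^{q/2}\quad\text{(without $Q_a$)},\qquad M^{-1/2}+\Psi^{1+|q-2|/2}\quad\text{(with $Q_a$)}
\end{equation}
for even $q$, and with $M^{-1/2}$ for odd $q$. None of these exponents can be improved.

Even the best rule of this kind does not give the size of every monomial. Consider
\begin{equation}\label{intro-neutral}
\sum_a s_{\rho a}G_{\mu a}G^*_{a\nu}.
\end{equation}
The index $a$ has charge zero, and for $\mu=\nu$ the sum can be of order $\Psi^2$. For $\mu\ne\nu$ we show that it is at most $\Psi^3$. Our second result accounts for such effects. Draw the monomial as a graph. Freeze some of the summation vertices, at the price $M^{-1/2}$ each, and join the edges in pairs at the others. This cuts the graph into paths and cycles. A piece with $\ell$ edges is worth $\Psi^{2\ell-2}$ if it is closed and contains both $G$ and $G^*$. Otherwise it is worth $\Psi^{2\ell-1}$ if it is a path and $\Psi^{2\ell}$ if it is a cycle. We prove that the average is bounded by the largest product obtained in this way. For plain averages we prove a matching lower bound for every graph.

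The difficulty is already visible in \eqref{intro-neutral}. The self-consistent equation for a product $GG$ involves the operator $1-m^2S$, which is stable in the bulk. The one for $GG^*$ involves $1-|m|^2S$, whose inverse has norm of order $\eta^{-1}$. We never use the second equation. For a nonnegative diagonal matrix $A$, the block $K=A^{1/2}GA^{1/2}$ has nonnegative imaginary part. An inequality of Kato \cite{Kato} then bounds $\|K\|^\ell$ by a multiple of $\|K^\ell\|$, and $K^\ell$ contains no factor $G^*$. Thus the stable equation controls $\|K\|$, and through it all products of $G$ and $G^*$.

Several special classes of monomials have been studied since \cite{EKY}. Yang and Yin \cite{YangYin} improved the estimate on sums of $Q_a|G_{a\mu}|^2$ over a whole torus, using a bound on $\sum_a|G_{a\mu}|^2$ as a second input. For chains $GA_1G^*A_2\cdots$, optimal local laws are known for Wigner matrices \cite{CES} and, by dynamical methods, for several classes of band matrices \cite{YauYin,DYYY,ER,FYY1,FYY2}. The results for band matrices use the geometry of the variance profile. They describe deterministic approximations and spatial decay, which we do not address. In contrast, our bounds hold for all graphs and all profiles, with \eqref{intro-law} at a single point $z$ as the only input. In mean-field models, the smallness caused by an index that occurs an odd number of times was exploited in \cite{BEKYY} for the isotropic law and in \cite{SX} for expectations of monomials.

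Section \ref{sec:setup} fixes the notation. Section \ref{sec:examples} gives some examples and the operator norm bound, and Section \ref{sec:main} states the main result, Theorem \ref{thm:main}. Its proof is outlined in Section \ref{sec:outline} and given in Sections \ref{sec:chains}--\ref{sec:completion}. The lower bounds are proved in Section \ref{sec:sharp}.

\section{Setup}\label{sec:setup}

We use the framework of \cite{EKY}. The entries $(h_{ij})_{i\le j}$ of $H=H^*$ are independent and centred. Put $s_{ij}=\E|h_{ij}|^2$, $S=(s_{ij})$ and $M=1/\max_{i,j}s_{ij}$. We assume that
\[
\sum_j s_{ij}=1,\qquad N^\delta\le M\le N,\qquad \E|h_{ij}|^p\le C_p\,s_{ij}^{p/2}\quad(p\in\mathbb N)
\]
for constants $\delta>0$ and $C_p$. As in the proofs of \cite{EKY}, either $H$ is real (the \emph{real case}) or $\E h_{ij}^2=0$ for $i\neq j$ (the \emph{complex case}). We say that the \emph{entry laws are symmetric} if each $h_{ij}$ has the law of $-h_{ij}$ and, in the complex case, each off-diagonal $h_{ij}$ has the law of $e^{\ii t}h_{ij}$ for all real $t$. This is assumed only where stated.

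The parameter $z=E+\ii\eta$ ranges over an $N$-dependent subset of $\{|E|\le10,\ N^{-1}\le\eta\le10\}$. There $m=m(z)$ satisfies $m+m^{-1}+z=0$ and $c\le|m|\le1$. We write
\[
G=(H-z)^{-1},\qquad \cG=G-m,\qquad \Lambda=\max_{x,y}|\cG_{xy}| .
\]
For a set $T$ of indices, $H^{(T)}$ is the minor without the rows and columns in $T$, and $G^{(T)}$ is its resolvent, padded with zeros to size $N$. We set $P_a=\E(\,\cdot\,|H^{(a)})$ and $Q_a=1-P_a$.

\begin{definition}[Stochastic domination]
We write $X\prec\Psi$ or $X=O_\prec(\Psi)$ if $\mathbb P(|X|>N^\epsilon\Psi)\le N^{-D}$ for all $\epsilon,D>0$ and $N\ge N_0(\epsilon,D)$. Such bounds are uniform in $z$, in matrix indices and in weights. A deterministic $\Psi=\Psi(z)$ is \emph{admissible} if $M^{-1/2}\le\Psi\le M^{-c}$ for some $c>0$.
\end{definition}

The relation $\prec$ is preserved by products and by sums of polynomially many terms. It is preserved by partial expectations if $\Psi\ge N^{-C}$ and each moment of $X$ is polynomially bounded \cite[Lemma 3.6]{EKY}. These conditions will always hold.

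For admissible $\Psi$ we define $\varrho=\max\{1,\|(1-m^2S)^{-1}\|_{\ell^\infty\to\ell^\infty}\}$ and
\begin{equation}\label{parameters}
\theta=M^{-1/2},\qquad \tau=\frac{\theta}{\Psi},\qquad \phi=\min\{\varrho\Psi,1\},\qquad \chi=\min\{\varrho^{1/2}\tau,1\},\qquad \Phi=\max\{\phi,\chi\}.
\end{equation}
Thus $\theta\le\Psi\le\phi\le\Phi\le1$ and $\tau\le\chi\le\Phi$. The parameter used in \cite{EKY} is, up to a factor two,
\[
\Phi_0=\min\{\varrho(\Psi+\tau),1\}\;\ge\;\Phi .
\]
In the bulk of a band matrix $\varrho\le C\log N$ \cite[Appendix B]{EKY}. There one may read $\phi=\Psi$ and $\chi=\tau$.

A \emph{weight matrix} is a deterministic complex diagonal matrix $A=\operatorname{diag}(A_x)$ with $|A_x|\le M^{-1}$ and $\sum_x|A_x|\le1$. An example is $S_a=\operatorname{diag}(s_{ax})_x$.

\section{Simple examples and the operator norm bound}\label{sec:examples}

The following estimates are special cases of Theorem \ref{thm:main}.

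\begin{proposition}[Simple examples]
Suppose that $\Lambda\prec\Psi$ with $\Psi$ admissible. Let $\mu\ne\nu$ and fix $k\ge1$. With sums over $a\notin\{\mu,\nu\}$, we have
\begin{align*}
\sum_a s_{\rho a}G_{\mu a}G^*_{a\nu}&\prec\Psi^2\phi, & \sum_a s_{\rho a}G_{\mu a}G_{a\nu}&\prec\Psi^2\phi,\\
\sum_a s_{\rho a}(G_{\mu a}G_{a\mu})^k&\prec\Psi^{2k}(\theta+\Phi^k), & \sum_a s_{\rho a}Q_a\bigl(G_{\mu a}|G_{\mu a}|^2\bigr)&\prec\Psi^3\theta .
\end{align*}
\end{proposition}

The theorem of \cite{EKY} gives $\Psi^2$, $\Psi^2\Phi_0$, $\Psi^{2k}\Phi_0$ and $\Psi^4\Phi_0$, respectively. Note that $\Phi_0=1$ when $\Psi=M^{-1/2}$, whereas $\phi$ is then at its smallest. The first estimate rests on the following result.

\begin{theorem}[Blocks of the resolvent]\label{thm:norm}
Suppose that $\Lambda\prec\Psi$ with $\Psi$ admissible. Then for all weight matrices $A,A'$
\[
\bigl\||A|^{1/2}G|A'|^{1/2}\bigr\|\prec\Psi\phi .
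\]
\end{theorem}

In particular, each deterministically chosen $M\times M$ submatrix of $G$ has norm $O_\prec(\varrho M\Psi^2)$. For a Wigner matrix in the bulk this is $O_\prec(\eta^{-1})$, which is the true order.

\section{General monomials and main result}\label{sec:main}

Let $\Delta$ be a fixed finite directed multigraph, possibly with loops, whose edges have colour $1$ or $*$. Its vertices are divided into \emph{summation vertices} $V_s$ and \emph{external vertices} $V_e$. The number of edges is $\deg\Delta$. Each edge has two \emph{legs}, one outgoing and one incoming. Let $\nu_i$ and $\nu_i^*$ count the legs of colour $1$ and $*$ at the vertex $i$. The \emph{degree} and the \emph{charge} of $i$ are
\[
d_i=\nu_i+\nu_i^*,\qquad q_i=|\nu_i-\nu_i^*| .
\]

Assign fixed distinct indices to the external vertices, and indices $\ba=(a_i)_{i\in V_s}$ to the summation vertices. (Equal external indices are handled by merging vertices.) The monomial $\cZ_{\ba}(\Delta)$ has a factor $\cG_{xy}$ or $(\cG^*)_{xy}$, according to the colour, for each edge from a vertex with index $x$ to a vertex with index $y$. A \emph{weight} is a deterministic complex function $w(\ba)$ such that
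\begin{equation}\label{weight}
\max_{\ba_I}\ \sum_{\ba_{V_s\setminus I}\text{ distinct}}|w(\ba)|\le M^{-|I|}\qquad\text{for all }I\subset V_s .
\end{equation}
This includes the weights of \cite[Definition 4.4]{EKY}. For $F\subset V_s$ we study
\[
X_F^w(\Delta)=\sum_{\ba}w(\ba)\Bigl[\prod_{i\in F}Q_{a_i}\Bigr]\cZ_{\ba}(\Delta),
\]
where the $a_i$ differ from each other and from the external indices.

\begin{definition}[Gain of a vertex]
For $i\in V_s$ set
\begin{equation}\label{omega}
\omega_i=\theta+
\begin{cases}
\Phi^{q_i/2}& i\notin F,\ q_i\text{ even},\\
\mathbf 1(d_i\ge3)\,\tau^{3/2}\,\Phi^{(q_i-3)_+/2}& i\notin F,\ q_i\text{ odd},\\
\Psi\,\Phi^{|q_i-2|/2}& i\in F,\ q_i\text{ even},\\
0& i\in F,\ q_i\text{ odd}.
\end{cases}
\end{equation}
\end{definition}

\begin{definition}[Wirings]
A \emph{wiring} $\cW$ of $\Delta$ consists of the following choices.
\begin{itemize}
\item A set of \emph{frozen} vertices that contains $V_e$.
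\item At each other vertex, a set of \emph{loose} legs, which is empty or has at least three elements, and a pairing of the remaining legs. In the complex case each pair consists of an incoming and an outgoing leg.
\end{itemize}
Joining the edges along the pairs splits the edge set into \emph{trails}. A trail is a \emph{cycle}, or a \emph{path} whose two ends are unpaired legs. It is \emph{closed} if it is a cycle or if both ends are at the same frozen vertex, and \emph{open} otherwise. It is \emph{pure} if its edges have one colour, and \emph{mixed} otherwise.

Put $\sigma_1=0$ and $\sigma_\ell=\phi^{\ell-2}\chi^{2\ell-2}$ for $\ell\ge2$. The gain of a trail $\gamma$ with $\ell$ edges is
\begin{equation}\label{g}
g(\gamma)=
\begin{cases}
\phi^{\ell-1}&\text{if $\gamma$ is open},\\
\phi^{\ell-2}&\text{if $\gamma$ is closed and mixed},\\
\max\{\phi^{\ell-1},\sigma_\ell\}&\text{if $\gamma$ is a closed pure path},\\
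\max\{\phi^{\ell},\sigma_\ell\}&\text{if $\gamma$ is a pure cycle}.
\end{cases}
\end{equation}
We set
\[
\Omega(\cW)=\theta^{\#\{\text{frozen summation vertices}\}}\;\tau^{\#\{\text{loose legs}\}/2}\prod_\gamma g(\gamma).
\]
Let $\Omega(\Delta)$ be the maximum of $\Omega(\cW)$ over all wirings, and $\Omega_0(\Delta)$ the maximum over wirings without loose legs.
\end{definition}

\begin{theorem}[Averaging theorem]\label{thm:main}
Suppose that $\Lambda\prec\Psi$ with $\Psi$ admissible. For every graph $\Delta$, every $F\subset V_s$ and every weight $w$,
\begin{align}
X_F^w(\Delta)&\prec\Psi^{\deg\Delta}\prod_{i\in V_s}\omega_i,\label{main1}\\
X_F^w(\Delta)&\prec\Psi^{\deg\Delta}\,\Omega(\Delta).\label{main2}
\end{align}
If the entry laws are symmetric, or if $\Psi\ge M^{-1/6}$, then \eqref{main2} holds with $\Omega_0(\Delta)$ in place of $\Omega(\Delta)$.
\end{theorem}

\begin{remark}
Theorem 4.8 of \cite{EKY} is the bound $\Psi^{\deg\Delta+|F|}\Phi_0^{|V_c|}$, where $V_c$ consists of the summation vertices $i\notin F$ with $q_i\neq0$ and $i\in F$ with $q_i\ne2$. Since $\theta\le\Psi\Phi$ and $\tau\le\Phi\le\Phi_0$, it follows from \eqref{main1} vertex by vertex.
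\end{remark}

If $\varrho\asymp1$, then the identity $\Psi\tau=\theta$ reduces the four cases of \eqref{omega}, up to constants, to
\begin{equation}\label{omega-bulk}
\theta+\Psi^{q_i/2}+\tau^{q_i/2},\qquad \theta+\mathbf 1(d_i\ge3)\,\tau^{\max\{q_i,3\}/2},\qquad \theta+\Psi^{1+|q_i-2|/2},\qquad \theta .
\end{equation}
This is the case for real Wigner matrices at a fixed $E\in(-2,2)$, where moreover $\Lambda\prec(N\eta)^{-1/2}$ \cite{EKYY}. We normalize the GOE by $s_{ij}=(1+\delta_{ij})/(N+1)$.

\begin{theorem}[Optimality]\label{thm:sharp}
Let $\Psi=(N\eta)^{-1/2}$. The following bounds hold with some $c>0$ for all large $N$.
\begin{enumerate}
\item[(i)] For every graph $\Delta$ and every $\alpha\in(0,1)$ there are a constant $b>0$ and a weight $w\ge0$ such that the GOE at $z=\ii bN^{-\alpha}$ satisfies
\[
\E|X^w_\emptyset(\Delta)|^2\ge c\bigl(\Psi^{\deg\Delta}\,\Omega_0(\Delta)\bigr)^2 .
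\]
\item[(ii)] Fix a type of vertex, that is, $(\nu,\nu^*)\neq(0,0)$ and whether it belongs to $F$. Let $\omega$ be any summand of the corresponding expression in \eqref{omega-bulk}. There are a real Wigner matrix, a point $z$ in the bulk with $\eta\asymp N^{-\alpha}$ for some $\alpha\in(0,1)$, a graph with $n\in\{1,2\}$ summation vertices, all of this type, and a weight, such that
\[
\E|X_F^w(\Delta)|^2\ge c\bigl(\Psi^{\deg\Delta}\,\omega^n\bigr)^2 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Thus, in the real case with $F=\emptyset$ and $\varrho\asymp1$, the best possible bound for each graph is $\Psi^{\deg\Delta}\Omega_0(\Delta)$. This holds on all mesoscopic scales for symmetric entry laws, and for $\Psi\ge M^{-1/6}$ for arbitrary laws. For $F\ne\emptyset$, and for asymmetric laws with $\Psi<M^{-1/6}$, we show that the exponents in \eqref{main1} are optimal, but we do not determine the exact order for each graph. We make no claim of optimality in $\varrho$ or in the complex case.
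\end{remark}

\section{Outline of proof}\label{sec:outline}

In Section \ref{sec:chains} we show that $\Psi^\ell g(\gamma)$ bounds the product of resolvents and weight matrices encoded by a trail $\gamma$. Pure trails are treated by a stable self-consistent equation, which sharpens the chain estimate \cite[Proposition 5.3]{EKY}. Kato's inequality then gives Theorem \ref{thm:norm}, and hence the bounds for mixed trails.

Next we compute high moments of $X_F^w(\Delta)$. We use linking and vertex resolution, two ideas of \cite{EKY}, and carry out both with a single Schur complement. Taking the expectation groups the legs at each vertex into blocks. Blocks of size two produce trails, and larger blocks produce frozen vertices or loose legs. This is done in Section \ref{sec:resolution}, where we also show that a link never increases the bound \eqref{main2}. In Section \ref{sec:completion} this monotonicity yields \eqref{main2}, and a count of charges yields \eqref{main1}.

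Throughout Sections \ref{sec:chains}--\ref{sec:completion} we assume that $\Lambda\prec\Psi$ with $\Psi$ admissible, and we abbreviate $\Xi=\Psi\phi$.

\section{Chains}\label{sec:chains}

A \emph{chain} of length $\ell$ is a product $\cC=G_1A_1G_2\cdots A_{\ell-1}G_\ell$ with $G_j\in\{G,G^*\}$ and weight matrices $A_j$. It is \emph{pure} if all $G_j$ are equal. We write $\cC^{[i,j]}=G_iA_i\cdots G_j$.

\begin{proposition}\label{prop:chains}
Let $\cC$ be a chain of length $\ell$, let $A$ be a weight matrix, and let $x\ne y$. Then
\begin{gather}
\cC_{xy}\prec\Psi^\ell\phi^{\ell-1},\label{open}\\
|\cC_{xx}|+|\tr A\cC|\prec\Psi^\ell\phi^{\ell-2}\qquad\text{if }\ell\ge2,\label{closed}\\
\cC_{xx}\prec\Psi^\ell(\phi^{\ell-1}+\sigma_\ell),\qquad \tr A\cC\prec\Psi^\ell(\phi^\ell+\sigma_\ell)\qquad\text{if $\cC$ is pure}.\label{pure}
\end{gather}
In \eqref{pure} with $\ell=1$, we subtract $m$ or $\bar m$ from $\cC$. The same bounds hold with $G^{(T)}$ in place of $G$, if $|T|$ is bounded and $x,y\notin T$.
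\end{proposition}

The hypothesis $\Lambda\prec\Psi$ and the bound $\theta\le\Psi$ give
\begin{equation}\label{trivial}
\bigl\||A|^{1/2}G\be_x\bigr\|\prec\Psi,\qquad \bigl\||A|^{1/2}G|A'|^{1/2}\bigr\|_{\mathrm{HS}}\prec\Psi,
\end{equation}
and likewise for $G^*$. Fix $\epsilon_0>0$. At points $z$ where $\varrho\Psi\ge N^{-\epsilon_0}$, these bounds imply Theorem \ref{thm:norm} and \eqref{open}--\eqref{pure} up to a factor $N^{\ell\epsilon_0}$. As $\epsilon_0$ is arbitrary, in proving these statements for $G$ we may assume that
\begin{equation}\label{small}
\phi=\varrho\Psi\le N^{-\epsilon_0},\qquad\text{so that}\quad\Xi=\varrho\Psi^2 .
\end{equation}

\subsection{Preliminaries}

We use recursive moment estimates based on the cumulant expansion, as in \cite{KKP,HK,HKR,LS}. Let $\partial_{xa}$ be the derivative in the $(x,a)$ entry alone. Thus $\partial_{xa}G_{uv}=-G_{ux}G_{av}$, and the same holds for $G^*$. Let $\partial^r$ denote any product of $r$ factors from $\{\partial_{xa},\partial_{ax}\}$. Let $f$ be a polynomial of bounded degree in the entries of $G$ and $G^*$, with polynomially bounded coefficients. The cumulant expansion (\cite[Lemma 3.1]{HK} and its complex analogue) gives
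\begin{equation}\label{cumulant}
\E h_{ax}f=s_{ax}\E\partial_{xa}f+\iota_{ax}s_{ax}\E\partial_{ax}f+\sum_{r=2}^L\sum_{\partial^r}O(s_{ax}\theta^{r-1})\,\E\partial^rf+O(N^{-D}).
\end{equation}
Here $\iota_{ax}=1$ if $a\ne x$ in the real case, and $\iota_{ax}=0$ otherwise. The constant $D$ is arbitrary, and $L$ is large depending on $D$. The remainder is of this size for the following reason. On the event $\{\Lambda\le1,\ |h_{ax}|\le\theta^{1/2}\}$, the entries of $G$ stay bounded when $h_{ax}=\bar h_{xa}$ is replaced with any value of modulus at most $\theta^{1/2}$, by the resolvent identity. Outside this event we use $\|G\|\le N$.

A derivative cuts a chain into two:
\[
\partial_{xa}\cC_{uv}=-\sum_{j=1}^\ell\cC^{[1,j]}_{ux}\,\cC^{[j,\ell]}_{av}.
\]
In a product of entries of chains of lengths $\ell_i$, it therefore preserves $\sum_i(\ell_i-1)$.

Given a weight matrix $A$, define the diagonal matrix $B$ by $B_a-m^2\sum_xs_{ax}B_x=A_a$. Since $S$ is symmetric, $B/\varrho$ is a weight matrix. The numbers $\pi_{ax}=|B_a|s_{ax}/\varrho$ satisfy
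\begin{equation}\label{pi}
\sum_{a,x}\pi_{ax}\le1,\qquad \sum_a\pi_{ax}\le\theta^2,\qquad \sum_x\pi_{ax}\le\theta^2,\qquad \sum_a\pi_{aa}\le\theta^2,\qquad \pi_{ax}\le\theta^4 .
\end{equation}
We shall combine $B$ with the identity
\begin{equation}\label{identity}
G=m-m^2G-mHG .
\end{equation}

Put $D_1=1$ and $D_j=\Psi^j\sigma_j$ for $j\ge2$, and let
\[
\beta_j(u,v)=\Psi\,\Xi^{j-1}+\delta_{uv}D_j .
\]
Let $\psi_{uu}=1$ and $\psi_{uv}=\Psi$ for $u\neq v$, so that $\beta_j(u,v)\le2\,\Xi^{j-1}\psi_{uv}$. For $j,k\ge2$ we have $\varrho D_j=(\Xi\chi^2)^{j-1}$, and hence
\begin{equation}\label{D}
\varrho\beta_j(u,v)\le2\,\Xi^{j-1},\qquad \varrho D_jD_k=D_{j+k-1},\qquad \varrho\theta^2D_j\le D_{j+1}.
\end{equation}

\subsection{Pure chains}

By taking adjoints, it suffices to consider pure chains in $G$.

\begin{lemma}\label{lem:entries}
Under \eqref{small}, a pure chain of length $\ell$ satisfies $\cC_{uv}\prec\beta_\ell(u,v)$.
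\end{lemma}

\begin{proof}
The case $\ell=1$ is our hypothesis. Let $\ell\ge2$ and assume the claim for shorter chains. Fix an even $p$. Let $\lambda\ge1$ be the smallest number such that $\|\cC_{uv}\|_{L^p}\le\lambda\beta_\ell(u,v)$ for all pure chains of length $\ell$ and all $u,v$. Take one such entry $X=(\cC'AG)_{uv}$, where $\cC'=\cC^{[1,\ell-1]}$, and write $\beta=\beta_\ell(u,v)$. We shall prove that
\begin{equation}\label{goal}
\E|X|^p\prec\lambda^{p-1}\beta^p .
\end{equation}
This gives $\lambda\prec1$, and the lemma follows from Markov's inequality. If $\ell=2$, $u=v$ and $\chi=1$, then \eqref{goal} follows from \eqref{trivial}. We exclude this case.

By \eqref{identity} and the definition of $B$,
\[
X=mB_v\cC'_{uv}-m\sum_{a,x}B_a\Bigl[h_{ax}\cC'_{ua}G_{xv}+ms_{ax}\bigl(\cC'_{ua}G_{av}+\cC'_{ux}G_{xv}\bigr)\Bigr].
\]
Multiply by $X^{p/2-1}\bar X^{p/2}$, take the expectation, and apply \eqref{cumulant}. There are three kinds of terms.

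\emph{(a) Leading terms.} We collect the terms without $h_{ax}$ and the first term of \eqref{cumulant} with the derivative acting on $\cC'_{ua}G_{xv}$. They give $\E\,\cE X^{p/2-1}\bar X^{p/2}$, where
\[
\frac{\cE}{m}=B_v\cC'_{uv}+\sum_{a,x}B_as_{ax}\bigl(\cG_{xx}\cC'_{ua}G_{av}+\cG_{aa}\cC'_{ux}G_{xv}\bigr)+\sum_{j=1}^{\ell-2}\sum_aB_a\,\cC^{[j,\ell-1]}_{aa}\bigl(\cC^{[1,j]}S_aG\bigr)_{uv}.
\]
All chains here are shorter than $\ell$. By \eqref{pi}, the three parts are dominated by
\[
\varrho\theta^2\beta_{\ell-1}(u,v),\qquad \varrho\Psi^3\Xi^{\ell-2},\qquad \max_{1\le j\le\ell-2}\varrho\,\beta_{\ell-j}(a,a)\,\beta_{j+1}(u,v).
\]
Each is $O(\beta)$ by \eqref{D}. For $\ell=2$ we use instead that $\varrho\theta^2=D_2$ when $\chi<1$. Hence $\cE\prec\beta$.

\emph{(b) Other terms in which all derivatives act on $\cC'_{ua}G_{xv}$.} We obtain products of entries of shorter chains with $\sum_i(\ell_i-1)=\ell-2$. One entry has indices $(u,y)$ and another has indices $(y',v)$, with $y,y'\in\{a,x\}$. By Cauchy--Schwarz and \eqref{pi}, $\sum_{a,x}\pi_{ax}\psi_{uy}\psi_{y'v}\le2\Psi^2$. We gain one more factor $\Psi$. For $r\ge2$ it comes from $\theta^{r-1}$, and in the term with $\iota_{ax}$ it comes from an entry with indices $(x,a)$. The coefficient of $X^{p/2-1}\bar X^{p/2}$ is therefore dominated by $\varrho\Psi^3\Xi^{\ell-2}\le\beta$.

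\emph{(c) Terms in which $k\ge1$ factors $X$ or $\bar X$ are differentiated.} Let these factors receive $r_1,\dots,r_k\ge1$ derivatives, and let $\cC'_{ua}G_{xv}$ receive $r_0\ge0$. Then $\theta^{r-1}=\theta^{k-1}\theta^{r_0}\prod_{i\ge1}\theta^{r_i-1}$. Let $t_{ax}=\Psi^2$ if the sets $\{a,x\}$ and $\{u,v\}$ are disjoint, $t_{ax}=1$ if they are equal, and $t_{ax}=\Psi$ otherwise. We claim that
\[
\theta^{r_0}\partial^{r_0}(\cC'_{ua}G_{xv})\prec\Xi^{\ell-2}t_{ax},\qquad \|\theta^{r_i-1}\partial^{r_i}X\|_{L^p}\prec\lambda\,\Xi^{\ell-1}t_{ax}.
\]
Indeed, each term of $\partial^{r_i}X$ contains at most one chain of length $\ell$. If the sets are disjoint, the entries containing $u$ and $v$ are off-diagonal. If they are merely different, then either a factor $\theta\le\Psi$ is present, or the term carries a factor $\psi_{ua}\psi_{xv}$ or $\psi_{ux}\psi_{av}$, which is at most $\Psi$. This proves the claim. By \eqref{pi}, $\sum_{a,x}\pi_{ax}t_{ax}^2\le7\Psi^4$. H\"older's inequality now bounds our term by
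\[
\varrho\,\theta^{k-1}\Psi^4\,\Xi^{\ell-2}(\lambda\Xi^{\ell-1})^k\,\|X\|_{L^p}^{p-1-k}\le\lambda^k\beta^{k+1}\|X\|_{L^p}^{p-1-k}.
\]
Since $\|X\|_{L^p}\le\lambda\beta$, the three estimates prove \eqref{goal}.
\end{proof}

\begin{lemma}\label{lem:traces}
Assume \eqref{small}. For a pure chain $\cC$ in $G$ of length $\ell$ and a weight matrix $A$, there is a deterministic $\mathsf d(A,\cC)\prec D_\ell$ such that $\tr A\cC=\mathsf d(A,\cC)+O_\prec(\Xi^\ell)$. Moreover, $\mathsf d(A,G)=m\tr A$.
\end{lemma}

\begin{proof}
We use induction on $\ell$. Lemma \ref{lem:entries} is available for all lengths. Write $\cC=G\tilde\cC$. By \eqref{identity},
\[
\tr A\cC=m\tr B\tilde\cC-m\sum_{a,x}B_a\bigl[h_{ax}\cC_{xa}+ms_{ax}(\cC_{aa}+\cC_{xx})\bigr].
\]
We expand the $p$-th moment of $X=\tr A\cC-\mathsf d(A,\cC)$ as before, where $\mathsf d$ is defined below. For $\ell=1$ the leading terms are
\[
\cE=m(1-m^2)\tr B+m\sum_{a,x}B_as_{ax}\cG_{aa}\cG_{xx}=m\tr A+O_\prec(\Xi).
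\]
For $\ell\ge2$ they are
\[
\frac\cE m=\tr BA_1\cC^{[2,\ell]}+\sum_{j=2}^{\ell-1}\sum_aB_a\cC^{[j,\ell]}_{aa}\tr S_a\cC^{[1,j]}+\sum_aB_a\cC_{aa}\tr S_a\cG+\sum_aB_a\cG_{aa}\tr S_a\cC .
\]
In the first part, $BA_1$ is $\varrho\theta^2$ times a weight matrix, so the induction hypothesis applies. In the second, replace $\tr S_a\cC^{[1,j]}$ with $\mathsf d(S_a,\cC^{[1,j]})$. The error is $O_\prec(\Xi^\ell)$ by \eqref{D}. What remains is the trace of $\cC^{[j,\ell]}$ against a weight matrix, times a deterministic factor $O_\prec(\varrho D_j)$, and the induction hypothesis applies again. So the contribution of the first two parts to $\cE$ is a deterministic number plus $O_\prec(\Xi^\ell)$. We call this number $\mathsf d(A,\cC)$. By \eqref{D}, it is $O_\prec(D_\ell)$ for $\ell\ge3$, and it is $O(\varrho\theta^2)$ for $\ell=2$.

The third part is $O_\prec(\Xi^\ell)$, by \eqref{D} and the case $\ell=1$. For the fourth, let $\lambda\ge1$ be the smallest number with $\|X\|_{L^p}\le\lambda\Xi^\ell$ for all $A$ and all pure $\cC$ of length $\ell$. Replacing $\tr S_a\cC$ with its expectation costs $O_\prec(\varrho\Psi\lambda\Xi^\ell)$ in $L^p$. This expectation is $O_\prec(\beta_\ell(a,a))$, so what remains is $O_\prec(\Xi^\ell)$, again by \eqref{D} and the case $\ell=1$.

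Consider the other terms in which only $\cC_{xa}$ is differentiated. For $a\neq x$, each term of $\partial_{ax}\cC_{xa}$ has two off-diagonal entries. Each term of $\partial^2\cC_{xa}$ has at least one, because $a$ occurs three times in it. Higher derivatives come with a factor $\theta^2$, and so does the sum over $a=x$. All these terms thus have coefficients dominated by $\varrho\Psi^2\Xi^{\ell-1}=\Xi^\ell$.

Finally, $\partial_{xa}X$ is a sum of $(a,x)$ entries of pure chains of length $\ell+1$, up to sign. Hence
\[
\theta^{r_0}\partial^{r_0}\cC_{xa}\prec\Xi^{\ell-1}\psi_{ax},\qquad \theta^{r_i-1}\partial^{r_i}X\prec\Xi^\ell\psi_{ax}.
\]
As $\sum_{a,x}\pi_{ax}\psi_{ax}^2\le2\Psi^2$, the terms with $k\ge1$ differentiated factors $X$ or $\bar X$ are dominated by $\Xi^{\ell(k+1)}\|X\|_{L^p}^{p-1-k}$.

Altogether $\lambda^p\prec\lambda^{p-1}+\varrho\Psi\lambda^p$, and \eqref{small} gives $\lambda\prec1$. Thus $X\prec\Xi^\ell$. For $\ell=2$, this and \eqref{trivial} also give $\mathsf d\prec\Psi^2$, so that $\mathsf d\prec\min\{\varrho\theta^2,\Psi^2\}=D_2$.
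\end{proof}

The two lemmas prove \eqref{pure}.

\subsection{Proof of Theorem \ref{thm:norm}}

Both $|A|$ and $|A'|$ are at most twice the weight matrix $(|A|+|A'|)/2$. It therefore suffices to bound $K=A^{1/2}GA^{1/2}$ for a weight matrix $A\ge0$. Since $\im K\ge0$, we have $\|(1-\ii tK)\bv\|\ge\|\bv\|$ for all $t>0$ and all $\bv$. Therefore
\[
t\|K\bv\|-\|\bv\|\le\|(1+\ii tK)\bv\|\le\|(1+t^2K^2)\bv\|\le\|\bv\|+t^2\|K^2\bv\| .
\]
Optimizing in $t$ gives
\[
\|K\bv\|^2\le8\,\|\bv\|\,\|K^2\bv\|,
\]
which is Kato's inequality \cite{Kato} with a worse constant. Apply it to $\bv,K\bv,K^2\bv,\dots$. Each ratio $\|K^{j+1}\bv\|/\|K^j\bv\|$ is at least one eighth of the preceding one. Hence $\|K\|^\ell\le C_\ell\|K^\ell\|$.

Now $K^\ell=A^{1/2}\cC A^{1/2}$ for a pure chain $\cC$ of length $\ell$. By Lemma \ref{lem:entries},
\[
\|K^\ell\|\le\|K^\ell\|_{\mathrm{HS}}\le\max_{u,v}|\cC_{uv}|\prec\Xi^{\ell-1}\le N\,\Xi^\ell .
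\]
Thus $\|K\|\prec N^{1/\ell}\,\Xi$ for every $\ell$, which proves the theorem. \qed

\subsection{Mixed chains and minors}

Theorem \ref{thm:norm} and \eqref{trivial} give $\cC_{uv}\prec\Psi^2\Xi^{\ell-2}$ for every chain with $\ell\ge2$ and all $u,v$. This proves \eqref{closed}.

For \eqref{open} we use the standard identities
\[
G=G^{(y)}+\frac{G\be_y\be_y^*G}{G_{yy}},\qquad \frac{G\be_y}{G_{yy}}=\be_y-G^{(y)}H\be_y ,
\]
which also hold for $G^*$. By the first, \eqref{trivial} and Theorem \ref{thm:norm} remain true for $G^{(y)}$. Insert the identities into $G_1,G_2,\dots,G_\ell$ in turn, and use $x\ne y$ and $G^{(y)}\be_y=0$. If $\hat\cC$ denotes the chain built from $G^{(y)}$, we get
\[
\cC_{xy}=-\sum_{j=1}^\ell\Bigl(\sum_{u\ne y}\hat\cC^{[1,j]}_{xu}h_{uy}\Bigr)\cC^{[j,\ell]}_{yy}.
\]
Given $H^{(y)}$, the inner sum has independent centred terms, and its standard deviation is
\[
\bigl\|\be_x^*\hat\cC^{[1,j]}S_y^{1/2}\bigr\|\prec\Psi\,\Xi^{j-1}.
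\]
By the Marcinkiewicz--Zygmund inequality, the sum itself obeys this bound. Since $\cC_{yy}^{[j,\ell]}\prec\Xi^{\ell-j}$, we obtain \eqref{open}.

We now drop the assumption \eqref{small} and treat minors. Insert
\begin{equation}\label{minor}
G^{(T)}=G-\sum_{a,b\in T}G\be_a\,\bigl((G|_{T\times T})^{-1}\bigr)_{ab}\,\be_b^*G
\end{equation}
into each factor of the chain. The entries of the inverse are $O_\prec(1)$. Suppose that the second term is chosen $j\ge1$ times. In an entry with indices outside $T$, we get $j+1$ entries of chains of total length $\ell+j$. The first and the last are off-diagonal, and the others have length at least two. In a trace we get $j$ entries of total length $\ell+j$, each of length at least two. In both cases the product is dominated by $\Psi^{\ell+j}\phi^{\ell-j}\le\Xi^\ell$. This is no larger than any right-hand side in \eqref{open}--\eqref{pure}, and Proposition \ref{prop:chains} is proved. \qed

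\section{Linking and vertex resolution}\label{sec:resolution}

\subsection{Two operations on wirings}

To \emph{freeze} a vertex in a wiring, we dissolve its pairs and cease to count its legs as loose. To \emph{link} an edge from $u$ to $v$ with a vertex $a$, we replace it with an edge from $u$ to $a$ and an edge from $a$ to $v$, both of its colour. We allow $a\in\{u,v\}$.

For a trail of length $\ell$ put $\hat g(\gamma)=g(\gamma)\phi^{-\ell}$. Let $\hat g_0(\gamma)$ be $1$ for a cycle and $\phi^{-1}$ for a path. By \eqref{g},
\begin{equation}\label{ghat}
\hat g_0(\gamma)\le\hat g(\gamma)\le\phi^{-2}.
\end{equation}
If the first inequality is strict, then $\gamma$ is closed and $\ell\ge2$. In that case $\hat g(\gamma)$ equals $\phi^{-2}$ if $\gamma$ is mixed, and $\phi^{-2}\chi^{2\ell-2}$ if it is pure.

\begin{lemma}\label{lem:operations}
\begin{enumerate}
\item[(i)] Freezing a set $J$ of vertices does not decrease $\prod_\gamma g(\gamma)$. This remains true if some paths with both ends at one vertex of $J$ were counted as closed beforehand.
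\item[(ii)] If $\Gamma'$ arises from $\Gamma$ by one link, then $\Psi\,\Omega(\Gamma')\le\Omega(\Gamma)$ and $\Psi\,\Omega_0(\Gamma')\le\Omega_0(\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The total length is unchanged, so we may compare the products of $\hat g$. A trail cut into two or more paths now contributes at least $\phi^{-2}$, which suffices by \eqref{ghat}. A trail that stays in one piece is unchanged or becomes a closed path, and its gain does not decrease.

(ii) Take a wiring of $\Gamma'$. Let $e_1,e_2$ be the two edges of the link, and $l_1,l_2$ the two legs that it created at $a$. Merge $e_1$ and $e_2$, and delete $l_1$ and $l_2$.

Suppose first that $l_1$ and $l_2$ are not both loose. If they were paired with two other legs, pair those with each other. If one of them was loose, declare the partner of the other loose. This gives a wiring of $\Gamma$ with the same frozen vertices and the same number of loose legs at each vertex. It respects the orientation rule in the complex case. One edge has disappeared and $\Psi\phi\le\phi^2$, so it suffices to show that
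\begin{equation}\label{unlink}
\prod_{\text{new}}\hat g\;\ge\;\phi^2\prod_{\text{old}}\hat g,
\end{equation}
where the products run over the affected trails.

If $e_1$ and $e_2$ were in the same trail, or if two paths have become two paths, then \eqref{unlink} follows from \eqref{ghat}. Otherwise two trails $\gamma_1,\gamma_2$ of lengths $\ell_1,\ell_2$ have become one trail $\gamma$ of length $\ell=\ell_1+\ell_2-1$. This happens when one of them is a cycle or when $a$ is frozen. The trail $\gamma$ is a path if either $\gamma_i$ is, it is mixed if either $\gamma_i$ is, and it is closed if both are. If $\hat g(\gamma_i)=\hat g_0(\gamma_i)$ for some $i$, then $\hat g(\gamma)\ge\hat g(\gamma_i)$, and \eqref{unlink} follows from \eqref{ghat}. If not, all three trails are closed. Then \eqref{unlink} is clear if $\gamma$ is mixed, and it follows from $2\ell-2=(2\ell_1-2)+(2\ell_2-2)$ if $\gamma$ is pure.

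Suppose now that $l_1$ and $l_2$ are both loose. Then two open paths become one path, or one open path becomes a cycle. So \eqref{unlink} holds with $\phi$ in place of $\phi^2$. The deleted edge and the two loose legs leave a spare factor $\Psi\phi\cdot\phi^{-1}\cdot\tau=\theta$. We spend it to freeze $a$, and apply (i).

Neither construction creates loose legs when there were none, so the claim for $\Omega_0$ follows as well.
\end{proof}

If $\Psi\ge M^{-1/6}$, then $\tau^{3/2}\le\theta$. By part (i), we may then freeze every vertex that has loose legs without decreasing $\Omega(\cW)$. Hence
\begin{equation}\label{noloose}
\Omega(\Delta)=\Omega_0(\Delta)\qquad\text{if }\Psi\ge M^{-1/6}.
\end{equation}

\subsection{Resolution of the vertices}

Let $T$ be a set of indices of bounded size. Put $R=G^{(T)}$, and for $a\in T$ put $\bh_a=(h_{xa}\mathbf 1(x\notin T))_x$. Schur's formula reads
\begin{equation}\label{schur}
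G|_{T\times T}=(m^{-1}-Y)^{-1},\qquad Y_{ab}=\bh_a^*R\,\bh_b-m\delta_{ab}-h_{ab}\quad(a,b\in T).
\end{equation}
In particular $Y_{ab}\prec\Psi$. For a coloured graph $\Gamma$ on the vertex set $T$, let $\cY(\Gamma)$ be the product over its edges of $Y_{ab}$ or $(Y^*)_{ab}$, according to the colour.

One step below uses the following bound for the diagonal $\bv$ of a weight matrix:
\begin{equation}\label{iso}
\|G\bv\|_\infty+\|G^*\bv\|_\infty\prec\theta\Psi .
\end{equation}
We shall deduce it in Section \ref{sec:completion} from the unconditional part (a) of the next lemma.

\begin{lemma}\label{lem:resolution}
Let $\Gamma_1,\dots,\Gamma_p$ be coloured graphs on $T$, and let $I_1,\dots,I_p\subset T$. Let $\Gamma$ be the graph on $T$ with the edges of all $\Gamma_j$, in which every vertex is regarded as a summation vertex. Consider the bound
\begin{equation}\label{resolution}
\E\prod_{j=1}^p\Bigl(\Bigl[\prod_{a\in I_j}Q_a\Bigr]\cY(\Gamma_j)\Bigr)\prec\Psi^{\deg\Gamma}\,\Omega(\Gamma).
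\end{equation}
\begin{enumerate}
\item[(a)] It holds if each loose leg is assigned the factor $\tau^{1/3}$ instead of $\tau^{1/2}$.
\item[(b)] It holds as stated if \eqref{iso} holds.
\item[(c)] It holds with $\Omega_0(\Gamma)$ if the entry laws are symmetric.
\end{enumerate}
\end{lemma}

\begin{proof}
We condition on $H^{(T)}$, expand into boundedly many terms, and associate a wiring with each term.

\emph{Step 1: blocks.} First ignore the $Q_a$. For each edge choose either $-h_{ab}$, in which case the edge is called \emph{bare}, or the other two terms in \eqref{schur}. A leg at $a$ of a non-bare edge carries a factor $h_{ax}$ or $h_{xa}$, with its own summation index $x\notin T$. Apply the moment-cumulant formula to the entries of $H$. By independence, the bare edges are partitioned into blocks of edges with the same endpoints. The other legs are partitioned into blocks of legs at the same vertex. No block is a singleton. The legs of a block of size $k$ at $a$ share one index $x$, and their cumulant is $O(\theta^{k-2}s_{ax})$. For $k=2$ it equals $s_{ax}$, except that it vanishes in the complex case if the two legs have the same orientation. We combine the term $-m$ of a loop with the term in which its two legs form a block. This gives the factor $\tr S_aR-m$, or its conjugate.

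Now restore $Q_a=1-P_a$ and multiply out. Applying some $P_a$ to the $j$-th factor amounts to resampling the corresponding rows and columns in that factor, independently for each $j$. A cumulant is then unchanged if its arguments come from the same sample, and zero otherwise. Which case occurs does not depend on the indices $x$, and the two legs of a loop always use the same sample. Thus the $Q_a$ only multiply the terms above by bounded integers.

\emph{Step 2: bare edges.} A block of $k$ bare edges contributes $O(\theta^k)$. If $k=2$, we wire the two edges into a cycle $\gamma$. This is allowed because $\theta^2\le\Psi^2\chi^2\le\Psi^2g(\gamma)$. If $k\ge3$, we declare all their legs loose, which accounts for $(\Psi\tau)^k=\theta^k$. For symmetric laws, a block with nonzero cumulant has even size. In the complex case, if its edges are not loops, half of them point each way. We then wire it into cycles of length two instead.

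\emph{Step 3: trails.} The blocks of two legs become pairs of the wiring. We call the larger blocks \emph{junctions}. Sum over the indices of the pairs. A cycle yields a trace $\tr S_a\cC$. A path yields an entry $\cC_{xy}$, where $x$ and $y$ are the indices of the junctions at its ends. Here $\cC$ is a chain in $R$ and $R^*$, because $R$ is symmetric in the real case and the trails are directed in the complex case.

By Proposition \ref{prop:chains}, a cycle is dominated by $\Psi^\ell g(\gamma)$, and a path with $x\ne y$ by the \emph{open value} $\Psi^\ell\phi^{\ell-1}$. A path with $x=y$ is dominated by $\Psi^{-1}$ times the open value. If $\ell\ge2$, it is also dominated by $\Psi^\ell g$, with $g$ the gain of a closed path.

\emph{Step 4: junctions.} Split the sum over the indices of the junctions according to which of them coincide. This groups the junctions into \emph{clusters}. For a cluster with $n$ junctions and $k$ legs in total, the cumulants summed over the common index give $O(\theta^{k-2n}\theta^{2(n-1)})=O(\theta^{k-2})$.

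Let $n\ge2$. At most $k/2$ paths have both ends in the cluster. Counting them with their open values, we are left with the factor
\begin{equation}\label{cluster}
\theta^{k-2}\Psi^{-k/2}=\theta^{k/2-2}\tau^{k/2}.
\end{equation}
Since $k\ge6$, we may declare all legs of the cluster loose. For symmetric laws every junction has even size, so $k\ge4n$ and \eqref{cluster} is at most $\theta^n$. We then mark the vertices of the $n$ junctions for freezing instead.

Let $n=1$, and let $j\le k/2$ be the number of edges with both legs in the junction. Each of these gives a diagonal entry of $R$ or $R^*$, which is of order one rather than $\Psi$. Counting the paths from the junction to itself as closed, we are left with $\theta^{k-2}\Psi^{-j}\le\theta^{k-2-j}$. If $k-j\ge3$, we mark the vertex for freezing. Two cases remain. If $(k,j)=(4,2)$, the junction and its two loops contribute $O_\prec(\theta^2)$, and we wire the loops into a cycle of length two. If $(k,j)=(3,1)$, the factor is $\tau$, and we declare the three legs loose. This last case does not occur for symmetric laws.

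Finally, freeze the marked vertices, using Lemma \ref{lem:operations}(i). Each has supplied a factor $\theta$, and surplus factors are at most one. This proves (a) and (c).

\emph{Step 5: proof of (b).} Only the case $(k,j)=(3,1)$ needs improvement. By \eqref{minor}, the bound \eqref{iso} also holds for $R$. Moreover, \eqref{trivial} and Theorem \ref{thm:norm} hold for $R$. For a chain of length $\ell\ge2$ we therefore get $\|\cC\bv\|_\infty\prec\Psi\cdot\Xi^{\ell-2}\cdot\theta\Psi$. Hence, for all $\ell\ge1$,
\begin{equation}\label{leaf}
\|\cC\bv\|_\infty+\|\cC^*\bv\|_\infty\prec\tau\,\Psi^\ell\phi^{\ell-1}.
\end{equation}

Before forming the clusters, consider each junction with three legs, two of which belong to one loop. Write the entry of that loop as $m+(R_{xx}-m)$, or the conjugate of this. With the second term the loop is $O_\prec(\Psi)$, and Step 4 applies with $j=0$.

With the first term, we sum over $x$ at once and leave the junction out of the clusters. Its cumulants form a vector $O(\theta)\bv$, with $\bv$ as in \eqref{iso}. By \eqref{leaf}, a path with one or two ends at such junctions is dominated by $\tau$ times its open value, uniformly in any remaining index. Each such junction therefore receives at least the gain $\tau^{1/2}$ from its path, and contributes at most $\theta\tau^{1/2}=\Psi\tau^{3/2}$. This pays for the loop and for three loose legs.
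\end{proof}

\section{Completion of the proof of Theorem \ref{thm:main}}\label{sec:completion}

\subsection{The high-moment expansion}

Fix an even $p$. By Markov's inequality, it suffices to show that $\E|X_F^w(\Delta)|^p$ is dominated by the $p$-th power of the claimed bound. Complex conjugation reverses the edges of $\Delta$ and swaps their colours. This changes none of $\omega_i$, $\Omega$ and $\Omega_0$. So $\E|X_F^w(\Delta)|^p$ is a weighted sum over the indices of $p$ copies of $\Delta$, half of them conjugated.

Fix the pattern of coincidences among the summation indices. Call a summation vertex of a copy \emph{lone} if its index occurs in no other copy, and \emph{shared} otherwise. We sum over the copies from the last to the first and use \eqref{weight}. An index that occurs in $k\ge2$ copies yields a factor $M^{-(k-1)}\le\theta^k$. Hence the total weight of the pattern is at most
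\begin{equation}\label{shared}
\theta^{\#\{\text{shared vertices}\}} .
\end{equation}

Now fix the indices, and let $T$ be the set of all summation and external indices. The $p$ copies together form a graph $\Gamma_0$ on $T$. By \eqref{schur},
\[
\cG|_{T\times T}=\sum_{k=1}^Lm^{k+1}Y^k+(mY)^L\,\cG|_{T\times T}.
\]
The last term is $O_\prec(\Psi^{L+1})$, and is negligible for large $L$. We are left with boundedly many expressions of the form \eqref{resolution}. In each, $\Gamma_j$ arises from the $j$-th copy by links with vertices of $T$, and $I_j$ consists of the indices of $F$ in that copy.

Suppose that a lone vertex $a\in I_j$ takes part in no link. Then the other $p-1$ factors are independent of the $a$-th row, and the expectation vanishes. We may therefore assume that every lone vertex from $F$ has been linked.

\subsection{Proof of \eqref{main1}}

Call a pair \emph{monochrome} if its legs have the same colour. A path of length $\ell$ has $\ell-1$ pairs, and a cycle has $\ell$. A mixed trail has at most $\ell-2$ monochrome pairs. Since $\sigma_\ell\le\Phi^\ell$, it follows from \eqref{g} that $g(\gamma)\le\Phi^{c(\gamma)}$, where $c(\gamma)$ counts the monochrome pairs of $\gamma$.

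Take a wiring of $\Gamma$. Each link adds one edge, so $\Psi^{\deg\Gamma}\Omega(\cW)$ is at most $\Psi^{p\deg\Delta}$ times a product over the vertices. A frozen vertex contributes at most $\theta$. Any other vertex, with $n$ links, $k$ loose legs and $c$ monochrome pairs, contributes
\begin{equation}\label{vertexfactor}
\Psi^n\,\tau^{k/2}\,\Phi^c .
\end{equation}
All these factors are at most one, and \eqref{shared} supplies $\theta\le\omega_i$ for each shared copy of a vertex $i$. It remains to bound \eqref{vertexfactor} by $\omega_i$ for a lone copy of $i$.

A link adds two legs of the same colour. Hence $q_i$ is a sum of $n+c$ terms $\pm2$ and $k$ terms $\pm1$. There are three cases.
\begin{enumerate}
\item[(1)] $k\ge3$ and $n\ge1$. Then \eqref{vertexfactor} is at most $\Psi\tau=\theta$.
\item[(2)] $k\ge3$ and $n=0$. Then $i\notin F$, $d_i\ge3$ and $k+2c\ge q_i$. As $\tau\le\Phi$, the factor is at most $\tau^{3/2}\Phi^{(q_i-3)_+/2}$, which is also at most $\Phi^{q_i/2}$.
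\item[(3)] $k=0$. Then $q_i$ is even, and $n+c-q_i/2$ is a nonnegative even integer. So the factor is at most $\Phi^{q_i/2}$. If $i\in F$, then $n\ge1$, which forces $n+c-1\ge|q_i-2|/2$. The factor is then at most $\Psi\Phi^{|q_i-2|/2}$.
\end{enumerate}
This proves \eqref{main1}, provided that Lemma \ref{lem:resolution}(b) applies.

To verify its hypothesis \eqref{iso}, let $\Delta$ be a single edge from an external vertex to a summation vertex, and let $F=\emptyset$. A lone vertex has degree $1+2n$ in $\Gamma$, so it is frozen or falls under case (1). That case needs only a factor $\tau^{1/3}$ from each loose leg. Lemma \ref{lem:resolution}(a) therefore gives $\sum_{a\neq\mu}G_{\mu a}v_a\prec\theta\Psi$, and the same for $G^*$. The term $a=\mu$ is $O_\prec(\theta^2)$. This proves \eqref{iso}, and with it \eqref{main1}. \qed

\subsection{Proof of \eqref{main2}}

Remove the links one at a time. Lemma \ref{lem:operations}(ii) gives
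\[
\Psi^{\deg\Gamma}\,\Omega(\Gamma)\le\Psi^{p\deg\Delta}\,\Omega(\Gamma_0).
\]
In a maximizing wiring of $\Gamma_0$, freeze all vertices that are not lone, and discard the factors $\theta$ and $\tau$ attached to them. By Lemma \ref{lem:operations}(i), this gives an upper bound. All pairs now sit at lone vertices, so each trail lies in a single copy of $\Delta$. We thus obtain a wiring of each copy in which the shared vertices are frozen. Their factors $\theta$ are supplied by \eqref{shared}. The total is at most $(\Psi^{\deg\Delta}\Omega(\Delta))^p$, which proves \eqref{main2}.

For symmetric laws the same argument applies to $\Omega_0$, by Lemma \ref{lem:resolution}(c). For $\Psi\ge M^{-1/6}$ we use \eqref{noloose}. \qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

In this section $\theta\asymp N^{-1/2}$, $\phi\asymp\Psi=(N\eta)^{-1/2}$ and $\chi\asymp\tau\asymp\eta^{1/2}$. Random errors $o(\cdot)$ and $O(\cdot)$ are understood in probability. We use two known results.

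The first is the mesoscopic central limit theorem \cite[Theorems 2.2 and 2.3]{HK}. Let $H$ be a real Wigner matrix, $E\in(-2,2)$ and $\eta=bN^{-\alpha}$. Centre $\tr\varphi((H-E)/\eta)$ by $N$ times its semicircle integral. For real $\varphi$ with $|\varphi|+|\varphi'|+|\varphi''|=O((1+|t|)^{-2})$, these statistics converge jointly to centred Gaussians of variance $\pi^{-1}\int|k||\hat\varphi(k)|^2\,dk$. For $\varphi(t)=(L+\ii t)^{-1}$ the limit is a rotation invariant complex Gaussian of variance $1/(2L^2)$. (Our normalization of the GOE changes these statistics by $o(1)$.)

The second is the orthogonal Weingarten formula \cite{CS}. For a Haar distributed orthogonal matrix $O$,
\[
\E\prod_{l=1}^{2k}O_{a_ln_l}=\sum_{\fp,\fq}\mathrm{Wg}(\fp,\fq),
\]
where $\fp$ and $\fq$ run over the pairings of $\{1,\dots,2k\}$ that pair only equal indices $a_l$, respectively $n_l$. Suppose that the components of $\fp\cup\fq$ have sizes $2k_1,2k_2,\dots$, and let $r=\sum_i(k_i-1)$. Then
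\begin{equation}\label{wg}
\mathrm{Wg}(\fp,\fq)=N^{-k-r}\Bigl(\prod_i(-1)^{k_i-1}\mathrm{Cat}_{k_i-1}+O(N^{-1})\Bigr).
\end{equation}
The number $r$ is the least number of \emph{switches}, each of which re-pairs two pairs, that turn $\fp$ into $\fq$.

\subsection{Proof of (i)}

Let $\mathsf x=-\ii\cG=(\eta+\ii H)^{-1}-f(\eta)$, where $f(s)=(\sqrt{s^2+4}-s)/2$.

\emph{Step 1: traces.} Let $\xi_\ell$ be the centred statistic of $(1+\ii t)^{-\ell}$ at $E=0$. For each $k$, the vector $\xi=(\xi_1,\dots,\xi_k)$ converges to a Gaussian vector. To include $\xi_1$, subtract $(L+\ii t)^{-1}$ from its test function, and let $L\to\infty$ after $N\to\infty$. The limit has a density on $\mathbb C^k$, because the real and imaginary parts of the test functions are linearly independent.

The semicircle integral of $(\eta+\ii t)^{-j}$ is $(-1)^{j-1}f^{(j-1)}(\eta)/(j-1)!$, which converges as $\eta\to0$. Hence there are constants $u_\ell$ such that
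\begin{equation}\label{puretrace}
\tr\mathsf x^\ell=N(u_\ell+o(1))+\eta^{-\ell}(\xi_\ell+o(1)).
\end{equation}
For $\ell=1$ the first term is absent and $u_1=0$. For $j,j'\ge1$ and $\ell=j+j'$ we have
\begin{equation}\label{mixedtrace}
\tr\mathsf x^j(\mathsf x^*)^{j'}=N\eta^{1-\ell}(c_{jj'}+o(1)),\qquad c_{jj'}=\frac1\pi\int\frac{dt}{(1+\ii t)^j(1-\ii t)^{j'}}=2^{2-\ell}\binom{\ell-2}{j-1}>0 .
\end{equation}

Let $\kappa_\ell$ be the free cumulants of the moment sequence $(u_\ell)$. Then $\kappa_1=0$. For $\ell\ge2$ they are also the free cumulants of the uncentred moments, whose generating function is $\mathsf M(t)=1+tf(-t)=f(-t)^2$. Thus $\kappa_\ell$ is the coefficient of $(t\mathsf M)^\ell$ in $y=\mathsf M-1$ \cite{NS}. Since $t\mathsf M=y\sqrt{1+y}$, Lagrange inversion gives
\begin{equation}\label{sign}
\kappa_\ell=\frac1\ell\binom{-\ell/2}{\ell-1},\qquad\text{so that}\quad(-1)^{\ell-1}\kappa_\ell>0\qquad(\ell\ge2).
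\end{equation}

\emph{Step 2: expectations of monomials.} Let $\Gamma$ be a graph with $k$ edges, half of each colour, whose vertices carry distinct indices. Its monomial $\cZ(\Gamma)$ is unchanged if $\cG$ is replaced with $\mathsf x$. Let $\E_O$ denote the expectation over the Haar distributed eigenvectors. By the Weingarten formula,
\[
\E_O\cZ(\Gamma)=\sum_{\fp,\fq}\mathrm{Wg}(\fp,\fq)\prod_{\gamma\text{ cycle of }\fq}\tr\mathsf x^{j(\gamma)}(\mathsf x^*)^{j'(\gamma)} .
\]
Here $\fp$ pairs legs at the same vertex, $\fq$ is any pairing of the legs, and $j,j'$ count the edges of each colour.

Give a cycle of length $\ell$ the size $N\eta$ if it is mixed, $\max\{1,N\eta^\ell\}$ if it is pure with $\ell\ge2$, and $1$ if $\ell=1$. Let $\mathsf s(\fq)$ be the product of these sizes. By \eqref{wg}--\eqref{mixedtrace}, the term $(\fp,\fq)$ is $O((N\eta)^{-k}N^{-r}\mathsf s(\fq))$.

Call a pure cycle \emph{short} if $\alpha\ell\le1$. All sizes lie between $1$ and $N\eta$. So a switch multiplies $\mathsf s$ by at most $N\eta$, unless it splits a pure cycle into two cycles of size greater than one. In that case the factor is $N\min\{1,N\eta^\ell\}$. It follows that $N^{-r}\mathsf s(\fq)=o(\mathsf s(\fp))$, unless $\fq$ arises from $\fp$ by successive splittings of short cycles.

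Such $\fq$ correspond to choices of a noncrossing partition of each short cycle of $\fp$. The product in \eqref{wg} is then the M\"obius function of the lattice of noncrossing partitions, so the sum over $\fq$ turns moments into free cumulants \cite[Lectures 10, 11 and 23]{NS}. A proper piece of a short cycle, of length $\ell'$, satisfies $N^{-1}\tr\mathsf x^{\ell'}=u_{\ell'}+o(1)$. We conclude that
\begin{equation}\label{asymptotic}
\E_O\cZ(\Gamma)=\sum_\fp\Bigl[\prod_{\gamma\text{ cycle of }\fp}\mathsf t(\gamma)+o\bigl((N\eta)^{-k}\mathsf s(\fp)\bigr)\Bigr],
\end{equation}
where
\[
\mathsf t(\gamma)=c_{jj'}(N\eta)^{1-\ell}\quad\text{for mixed }\gamma,\qquad \mathsf t(\gamma)=\kappa_\ell N^{1-\ell}+\xi_\ell(N\eta)^{-\ell}\quad\text{for pure }\gamma .
\]
For the colour $*$, replace $\xi_\ell$ with $\bar\xi_\ell$. For pure cycles that are not short, the term with $\kappa_\ell$ is negligible and has been added for uniformity.

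\emph{Step 3: absence of cancellations.} Let $n=|V_s|$, fix $\epsilon\in(0,1)$, and take
\[
w(\ba)=N^{-n}\,\mathbf 1(a_i\le\epsilon N\text{ for all }i).
\]
For $X=X_\emptyset^w(\Delta)$ we have
\[
\E_O|X|^2=\sum_{\fm}\bigl(\epsilon^{2n-|\fm|}+o(1)\bigr)N^{-|\fm|}\,\E_O\cZ(\Gamma_\fm).
\]
Here $\fm$ runs over the partial matchings between the summation vertices of $\Delta$ and those of its conjugate. The graph $\Gamma_\fm$ is obtained by gluing the two along $\fm$ and along $V_e$.

Insert \eqref{asymptotic} and multiply out. Each term is a nonzero real constant times $\epsilon^{2n-|\fm|}N^u\eta^v$ times a monomial in $\xi,\bar\xi$. By \eqref{sign}, the constant has the sign $(-1)^{\sum(\ell-1)}$, where the sum runs over the factors $\kappa_\ell$ in the term. This sum equals $v-u-|\fm|$.

Now put $\eta=bN^{-\alpha}$, and let $N^{\vartheta}$ be the largest power of $N$ that occurs. Among the terms of this order, the powers of $\epsilon$ and $b$ determine $|\fm|$, $v$ and $u$, and hence the sign. So these terms do not cancel, and
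\[
\E_O|X|^2=N^{\vartheta}\bigl(\mathsf P(\epsilon,b^{-1},\xi,\bar\xi)+o(1)\bigr)
\]
for a nonzero polynomial $\mathsf P$. Choose $\epsilon$ and $b$ so that $\mathsf P$ is nonzero as a polynomial in $\xi,\bar\xi$. The limit of $\xi$ has a density, so Fatou's lemma gives $\E|X|^2\ge cN^\vartheta$.

\emph{Step 4: a large term.} Take a wiring of $\Delta$ that attains $\Omega_0(\Delta)$, and its mirror image on the conjugate graph. Let $\fm$ match each frozen summation vertex with its mirror image. We extend the two wirings to a pairing $\fp$ by joining each path, at both ends, to its mirror image. (A similar doubling of paths is used for deterministic partial traces in \cite{CY}.) A path of length $\ell$ gives a mixed cycle of length $2\ell$, of order $(N\eta)^{1-2\ell}\asymp(\Psi^\ell\phi^{\ell-1})^2$. A closed path and its mirror image may instead each be closed into a cycle, and we take the better option.

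A mixed cycle has order $(N\eta)^{1-\ell}\asymp\Psi^\ell\phi^{\ell-2}$. The two terms of a pure cycle have orders $\Psi^\ell\sigma_\ell$ and $\Psi^\ell\phi^\ell$. Thus each trail and its mirror image contribute a factor of order $(\Psi^\ell g(\gamma))^2$, and each frozen summation vertex contributes $N^{-1}\asymp\theta^2$. Hence $N^\vartheta\ge c(\Psi^{\deg\Delta}\Omega_0(\Delta))^2$. \qed

\subsection{Proof of (ii)}

We may assume that $\nu\ge\nu^*$. Put $d=\nu+\nu^*$ and $q=\nu-\nu^*$. We use the monomials
\[
\cZ_a=G_{\mu a}^\nu\,\bar G_{\mu a}^{\nu^*}\quad(n=1),\qquad \cZ_{aa'}=G_{aa'}^\nu\,\bar G_{aa'}^{\nu^*}\quad(n=2).
\]

\emph{Vertices outside $F$.} For $\cZ_a$, freezing $a$ gives $\Omega_0\ge\theta$. If $q$ is even, we pair as many edges of opposite colours as possible. This gives $\Omega_0\ge\phi^{q/2}$ for $\cZ_a$ and $\Omega_0\ge\chi^q$ for $\cZ_{aa'}$. Part (i) settles these cases.

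Let $q$ be odd and $d\ge3$, and put $q'=\max\{q,3\}$. Take $s_{ij}=N^{-1}$ and an entry law whose only nonzero cumulant of order between $3$ and $d$ has order $q'$. Such a law is obtained by a small perturbation of the Gaussian density. Let $z=\ii N^{-\alpha}$, with $\alpha$ so small that $\Psi\le\tau^{q'+1}$. By \eqref{schur} with $T=\{a,a'\}$,
\[
|\E\cZ_{aa'}|=|m|^{2d}\,\bigl|\E Y_{aa'}^\nu\bar Y_{aa'}^{\nu^*}\bigr|+O_\prec(\Psi^{d+1}).
\]
Expand as in Lemma \ref{lem:resolution}. There are no loops, so by Step 4 of its proof the terms with junctions are $O_\prec(\theta\Psi^d)$. Since $d$ is odd, every other term contains a bare block of size $q'$. Some terms consist of one such block and of mixed cycles of length two, each worth $N^{-2}\tr RR^*\asymp\Psi^2$. These have the same sign and are of order $\Psi^d\tau^{q'}$. All the others are smaller by a factor $O_\prec(\tau^2+\Psi)$. Hence $|\E X|\asymp\Psi^d\tau^{q'}$ for $w=N^{-2}$, as required.

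\emph{Vertices in $F$.} We use $\cZ_a$ and the GOE at $z=E+\ii N^{-\alpha}$. Take $\alpha$ so close to one that $\tau\le\Psi^{d+10}$. If $q>0$, choose $E$ with $m(E+\ii0)^q\ne1$. Put
\[
s=N^{-1}(G^2)_{\mu\mu}\prec\Psi^3,\qquad t=N^{-1}(GG^*)_{\mu\mu}=\Psi^2\im G_{\mu\mu}.
\]
Replacing $G$ with $R=G^{(a)}$ gives $s^{(a)}$ and $t^{(a)}$, which differ from $s$ and $t$ by $O_\prec(\Psi^4)$. We have $G_{\mu a}=G_{aa}\zeta$ with $\zeta=-\be_\mu^*R\bh_a$. Given $H^{(a)}$, the variable $\zeta$ is a centred Gaussian with $\E\zeta^2=s^{(a)}$ and $\E|\zeta|^2=t^{(a)}$, up to factors $1+O(N^{-1})$.

In particular $\E|Q_a\cZ_a|^2\asymp\Psi^{2d}$. Averaging over independent signs, we find a weight $w(a)=\pm N^{-1}$ with $\E|X|^2\ge c\,\theta^2\Psi^{2d}$. This settles $\omega=\theta$.

Now let $q$ be even and $w=N^{-1}$. Let $W(s,t)$ be the moment $\E\zeta^\nu\bar\zeta^{\nu^*}$ of a centred Gaussian with second moments $s$ and $t$. The law of $(G_{\mu a})_{a\neq\mu}$ is orthogonally invariant. So its real and imaginary parts are linear combinations of a Haar distributed orthonormal pair, with coefficients independent of that pair. Representing the pair by Gaussian vectors, we get
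\[
N^{-1}\sum_{a\ne\mu}\cZ_a=W(s,t)+O_\prec(\theta\Psi^d).
\]
To compute $P_a\cZ_a$, expand $G_{aa}=m\sum_k(mY_{aa})^k$ to high order and apply Wick's rule; the term $h_{aa}$ is negligible. This produces $d/2$ closed paths at $\mu$, and cycles made of factors $Y_{aa}$ and $\bar Y_{aa}$. By Proposition \ref{prop:chains}, a path that contains $j\ge1$ such factors is $O_\prec(\Psi^{2+2j})$. Cycles of length one and mixed cycles of length two are $O_\prec(\Psi^2)$, and all other cycles are $O_\prec(\Psi^4)$.

Let $q>0$. At least $q/2$ paths have both end edges of colour $1$, and each of them is $O_\prec(\Psi^3)$. Therefore
\[
X=c'\,(1-m^\nu\bar m^{\nu^*})\,s^{q/2}t^{\nu^*}+O_\prec(\Psi^{d+q/2+1})
\]
with a combinatorial constant $c'>0$. Moreover $s=N^{-1}G_{\mu\mu}^2\bigl(1+\bh_\mu^*(G^{(\mu)})^2\bh_\mu\bigr)$. The conditional variance of this quadratic form is of order $N^{-2}\tr|G^{(\mu)}|^4\asymp N^{-1}\eta^{-3}$. Hence $\E|s|^2\ge c\Psi^6$, and Jensen's inequality gives $\E|X|^2\ge c\Psi^{2d+q}$.

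Let $q=0$. We need the terms of order $\Psi^{d+2}$. Since
\[
N^{-1}\sum_{a\ne\mu}(t-t^{(a)})=\Psi^2\im\Bigl(N^{-1}\sum_{a\neq\mu}\frac{G_{\mu a}^2}{G_{aa}}\Bigr)\prec\Psi^5,
\]
the average of $W(s^{(a)},t^{(a)})$ equals $W(s,t)+O_\prec(\Psi^{d+3})$. The other terms of order $\Psi^{d+2}$ contain one mixed path of length three, one mixed cycle of length two, or one cycle of length one. By the identity $RR^*=\im R/\eta$, the first two kinds are deterministic up to a relative error $O_\prec(\Psi)$. Thus, with a deterministic $c_N$,
\[
X=-2\nu\cdot\nu!\,(\im m)^\nu\,\Psi^{d+2}\Bigl(\re\bigl(m\,\eta\tr\cG\bigr)+c_N\Bigr)+O_\prec(\Psi^{d+3}).
\]
The variable $\eta\tr\cG$ converges to a nondegenerate complex Gaussian. Hence $\E|X|^2\ge c\Psi^{2d+4}$, which completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{BEKYY} A.~Bloemendal, L.~Erd\H os, A.~Knowles, H.-T.~Yau, and J.~Yin, \emph{Isotropic local laws for sample covariance and generalized Wigner matrices}, Electron. J. Probab. \textbf{19} (2014).

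\bibitem{CES} G.~Cipolloni, L.~Erd\H os, and D.~Schr\"oder, \emph{Optimal multi-resolvent local laws for Wigner matrices}, arXiv:2112.13693.

\bibitem{CS} B.~Collins and P.~\'Sniady, \emph{Integration with respect to the Haar measure on unitary, orthogonal and symplectic group}, Comm. Math. Phys. \textbf{264} (2006), 773--795.

\bibitem{CY} B.~Collins and W.~Yuan, \emph{Operator norm bounds for multi-leg matrix tensors and applications to random matrix theory}, arXiv:2603.27659.

\bibitem{DYYY} S.~Dubova, K.~Yang, H.-T.~Yau, and J.~Yin, \emph{Delocalization of two-dimensional random band matrices}, arXiv:2503.07606.

\bibitem{EKY} L.~Erd\H os, A.~Knowles, and H.-T.~Yau, \emph{Averaging fluctuations in resolvents of random band matrices}, Ann. Henri Poincar\'e \textbf{14} (2013), 1837--1926; arXiv:1205.5664.

\bibitem{EKYY} L.~Erd\H os, A.~Knowles, H.-T.~Yau, and J.~Yin, \emph{The local semicircle law for a general class of random matrices}, Electron. J. Probab. \textbf{18} (2013); arXiv:1212.0164.

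\bibitem{ER} L.~Erd\H os and V.~Riabov, \emph{The zigzag strategy for random band matrices}, arXiv:2506.06441.

\bibitem{EYY} L.~Erd\H os, H.-T.~Yau, and J.~Yin, \emph{Universality for generalized Wigner matrices with Bernoulli distribution}, J. Comb. (2011).

\bibitem{FYY1} J.~Fan, F.~Yang, and J.~Yin, \emph{A block reduction method for random band matrices with general variance profiles}, arXiv:2507.11945.

\bibitem{FYY2} J.~Fan, F.~Yang, and J.~Yin, \emph{Localization lengths of power-law random band matrices}, arXiv:2604.12248.

\bibitem{HK} Y.~He and A.~Knowles, \emph{Mesoscopic eigenvalue statistics of Wigner matrices}, Ann. Appl. Probab. \textbf{27} (2017); arXiv:1603.01499.

\bibitem{HKR} Y.~He, A.~Knowles, and R.~Rosenthal, \emph{Isotropic self-consistent equations for mean-field random matrices}, Probab. Theory Related Fields \textbf{171} (2018).

\bibitem{Kato} T.~Kato, \emph{On an inequality of Hardy, Littlewood, and P\'olya}, Adv. Math. \textbf{7} (1971), 217--218.

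\bibitem{KKP} A.~Khorunzhy, B.~Khoruzhenko, and L.~Pastur, \emph{Asymptotic properties of large random matrices with independent entries}, J. Math. Phys. \textbf{37} (1996), 5033--5060.

\bibitem{LS} J.~O.~Lee and K.~Schnelli, \emph{Local law and Tracy--Widom limit for sparse random matrices}, Probab. Theory Related Fields \textbf{171} (2018).

\bibitem{NS} A.~Nica and R.~Speicher, \emph{Lectures on the combinatorics of free probability}, Cambridge University Press, 2006.

\bibitem{SX} K.~Schnelli and Y.~Xu, \emph{Convergence rate to the Tracy--Widom laws for the largest eigenvalue of Wigner matrices}, arXiv:2102.04330.

\bibitem{YangYin} F.~Yang and J.~Yin, \emph{Random band matrices in the delocalized phase, III: Averaging fluctuations}, arXiv:1807.02447.

\bibitem{YauYin} H.-T.~Yau and J.~Yin, \emph{Delocalization of one-dimensional random band matrices}, arXiv:2501.01718.

\end{thebibliography}
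\end{document}
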